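\documentclass[letterpaper,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Postselection-Free Bell Violation in a Passive Franson Interferometer Using Geometric Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that two passive unbalanced interferometers suffice to violate the CHSH inequality with energy-time entangled photons when every event is kept. Each setting is a geometric phase that changes the output splitting ratio of an interferometer. Each outcome is the output port multiplied by the parity of the local time tag. No optical switch, interlocked paths or hyperentanglement is needed. For a broadband source whose fringe visibility $V$ is limited by dephasing or mode mismatch, the Bell parameter is $\sqrt{4+V^2}$ in the limit of sharp timing. Every nonzero $V$ then gives a violation, whereas the chained-inequality test previously available for such interferometers needs $V>94.6\%$. We prove that $\sqrt5$ is optimal for this source and fixed input splitters. Tsirelson's bound $2\sqrt2$ is approached by placing the source in a cavity, or by cascading passive interferometers.
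\end{abstract}

\maketitle

A light field whose polarization is carried around a loop on the Poincar\'e sphere picks up a phase equal in magnitude to half the enclosed solid angle \cite{pancharatnam,berry}. This geometric phase is set by the orientation of wave plates, and it can be seen in two-photon interference \cite{brendel,shih}. Jha, Malik and Boyd used it as the only adjustable parameter in an experiment on energy-time entanglement \cite{jha}. From fringes of 77\% visibility they inferred a Bell parameter of $2.18\pm0.04$. In their double-pass arrangement both photons return through one crystal after the settings have acted, so the experiment witnesses entanglement but does not compare separated stations.

For separated stations with settings $\alpha_0,\alpha_1$ and $\beta_0,\beta_1$ and outcomes $\pm1$, every local hidden variable model obeys the Clauser-Horne-Shimony-Holt (CHSH) inequality \cite{bell,chsh}
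\begin{equation}\label{chsh}
S=E_{00}+E_{01}+E_{10}-E_{11}\le2 .
\end{equation}
Here $E_{xy}=E(\alpha_x,\beta_y)$ is the mean product of the outcomes. Quantum mechanics allows values up to $2\sqrt2$ \cite{tsirelson}. The inequality concerns averages over all trials, and it need not hold for a subset selected by comparing the two records.

Franson's test for energy and time \cite{franson} makes just such a selection. Each photon crosses an unbalanced interferometer, and the two side peaks of the coincidence histogram are discarded. Aerts \textit{et al.} found a local model that reproduces the quantum predictions for this experiment \cite{aerts}, and the loophole has been exploited with classical light \cite{hacking}. The known remedies are reviewed in Refs.~\cite{jogenfors,review}. One can add polarization entanglement \cite{strekalov}, interlock the two interferometers across the whole link \cite{hug,hugchip}, or replace the input beam splitters by switches synchronized with the source \cite{vedovato}. The last method has recently given $S=2.583\pm0.002$ with spacelike separated stations \cite{padova}. If energy-time entanglement is to be used alone, with local interferometers and passive splitters, the remaining option has been a chained inequality \cite{aerts,jogenfors}. It needs a visibility above 94.6\%, settings that change within the interferometer delay, and the premise that the emission time is an element of reality. Simply keeping the side peaks has given no violation: Ref.~\cite{vedovato} measured $S=0.67\pm0.02$ in this way with two time bins.

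Here we show that passive local interferometers do violate Eq.~(\ref{chsh}) with all events kept. The geometric phase must act between two superpositions of the short and long paths, and the time tag must enter the outcome. Several ingredients come from earlier work. Popescu, Hardy and \.Zukowski rescued a different class of postselected experiments by assigning outcomes to the rejected events \cite{phz} (see also Ref.~\cite{brod}). There, each party can recognize those events locally, which is impossible for Franson's side peaks with a cw pump. Periodic binning of a continuous variable has been proposed for Bell tests \cite{ketterer}, and Olislager \textit{et al.} used even and odd \emph{frequency} bins together with driven modulators \cite{olislager}. Our optimization over settings follows the Horodeckis \cite{horodecki}.

Consider a source that sends a signal photon to Alice and an idler photon to Bob. Each photon is polarized at $45^\circ$, so there is no polarization entanglement. At each station a polarizing Mach-Zehnder interferometer delays the vertical component by a time $T$ relative to the horizontal one and recombines the two into one beam. The beam then crosses two half-wave plates and a polarizing beam splitter, whose ports $k=\pm1$ lead to time-resolving detectors.

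The axes of Alice's two plates differ by an angle $\alpha/4$. A circular polarization is taken to the opposite pole of the Poincar\'e sphere by the first plate and brought back along another meridian by the second. The loop encloses a solid angle $\alpha$, so the two circular components acquire opposite geometric phases $\pm\alpha/2$. Linear polarizations are thereby rotated by $\alpha/2$. At $\alpha=0$ the port reveals the path, and at $\alpha=\pi/2$ the station is an ordinary Franson analyzer. Bob's setting $\beta$ is defined in the same way. No path length depends on either setting.

A trial is a time window fixed in advance, during which the settings are constant. The parties subtract the fixed travel times from their time tags and divide the window into slots of length $T$. A single click in port $k$ at time $t$ is given the outcome
\begin{equation}\label{rule}
k\,Z(t),\qquad Z(t)=(-1)^{\lfloor (t-t_0)/T\rfloor}.
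\end{equation}
Any other record is given the outcome $+1$. The common origin $t_0$ is drawn uniformly from $[0,2T)$ before the settings are chosen. Every trial thus has an outcome at each station, computed from local data alone. Equation~(\ref{chsh}) therefore holds for all local models, including those in which paths and detection times depend on the local setting.

The origin of the violation is easily seen for a monochromatic pump and simultaneous emission. With probability $1/2$ the pair falls in the central peak. With suitably locked interferometers its polarization state in front of the plates is $(|HH\rangle+|VV\rangle)/\sqrt2$, so the ports have correlation $\cos(\alpha-\beta)$. The two parities are equal. Otherwise the pair falls in a side peak, with state $|HV\rangle$ or $|VH\rangle$ and port correlation $-\cos\alpha\cos\beta$. The parities are now opposite, which reverses this sign. Hence
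\begin{align}
E(\alpha,\beta)&=\tfrac12\cos(\alpha-\beta)+\tfrac12\cos\alpha\cos\beta\nonumber\\
&=\cos\alpha\cos\beta+\tfrac12\sin\alpha\sin\beta. \label{ideal}
\end{align}
As shown below, this gives $S=\sqrt5$. There is no conflict with Ref.~\cite{aerts}, whose model describes $\alpha=\beta=\pi/2$, where the side peaks contribute only noise.

We now derive the correlation for a realistic source. Let $D$ describe the long arm, $(D\psi)(t)=e^{i\phi}\psi(t-T)$, where $\phi$ is a fixed dynamic phase. With $c=\cos(\alpha/2)$ and $s=\sin(\alpha/2)$, the amplitudes at the two ports are given by
\begin{equation}\label{ports}
K_+=\frac{c+sD}{\sqrt2},\qquad K_-=\frac{-s+cD}{\sqrt2}.
\end{equation}
A delay by one slot reverses the parity, so $DZ=-ZD$. The mean of the outcome (\ref{rule}) is therefore the expectation value of
\begin{align}
A(\alpha)&=K_+^\dagger ZK_+-K_-^\dagger ZK_-=Z\cos\alpha+X\sin\alpha,\nonumber\\
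X&=\tfrac12Z(D-D^\dagger). \label{observable}
\end{align}
This identity holds for every single-photon input.

We take the two-photon amplitude to be $f(u)g(v)$, where $u=(t_s+t_i)/2$ and $v=t_s-t_i$, and the subscripts denote signal and idler. The function $f$ is the pump envelope, and
\begin{equation}\label{state}
g(v)=\sum_j c_j\,g_0(v-2jT).
\end{equation}
Here $f$, $g_0$ and the sequence $c_j$ are normalized, and $g_0$ vanishes for $|v|\ge T/2$. An ordinary broadband source has only the term $j=0$. The other terms will be needed for a source in a cavity.

Averaging over $t_0$ replaces $Z(t_s)Z(t_i)$ by the triangular wave $\Lambda(v)$, which has period $2T$ and equals $1-2|v|/T$ for $|v|\le T$. The operator $D_sD_i$ shifts $u$ by $T$, and $D_sD_i^\dagger$ shifts $v$ by $2T$. It follows that
\begin{align}
\langle Z_sZ_i\rangle&=\zeta\equiv\int\Lambda(v)\,|g_0(v)|^2dv,\nonumber\\
\langle Z_sZ_iD_sD_i\rangle&=\zeta\gamma\,e^{i(\phi_s+\phi_i)},\nonumber\\
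\langle Z_sZ_iD_sD_i^\dagger\rangle&=\zeta\rho\,e^{i(\phi_s-\phi_i)}, \label{moments}
\end{align}
where $\rho=\sum_jc_j^*c_{j-1}$, and $\gamma=\int f^*(u)f(u-T)\,du$ is the pump coherence at delay $T$, averaged over any pump fluctuations. A delay of one photon alone shifts $v$ by $T$ and moves the support of $g$ off itself. Thus $\langle Z_sX_i\rangle=\langle X_sZ_i\rangle=0$, while
\begin{equation}
\langle X_sX_i\rangle=\frac\zeta2\,\mathrm{Re}\big[\gamma e^{i(\phi_s+\phi_i)}-\rho e^{i(\phi_s-\phi_i)}\big].
\end{equation}
We fix $\phi_s\pm\phi_i$ once so that the real part equals $|\gamma|+|\rho|$.

Two imperfections can be included exactly. If the spatial modes of the two arms have overlap $\nu$, only the cross terms of Eq.~(\ref{observable}) are affected, and $X$ becomes $\nu X$. If the detectors add a random error $\delta$ to the difference of the time tags, independently of ports and settings, then $\Lambda(v)$ becomes the mean of $\Lambda(v+\delta)$. This function still has period $2T$, so only $\zeta$ changes, and
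\begin{equation}\label{jitter}
\zeta\ge1-2\langle|v+\delta|\rangle/T,
\end{equation}
with $v$ distributed according to $|g_0|^2$. The correlation over all detected pairs is then
\begin{align}
E(\alpha,\beta)&=\zeta\,(\cos\alpha\cos\beta+\mu\sin\alpha\sin\beta),\nonumber\\
\mu&=\tfrac12\nu_s\nu_i\,(|\gamma|+|\rho|). \label{correlation}
\end{align}
The settings $\alpha_0=0$, $\alpha_1=\pi/2$ and $\beta_0=-\beta_1=\arctan\mu$ give
\begin{equation}\label{main}
S=2\zeta(\cos\beta_0+\mu\sin\beta_0)=2\zeta\sqrt{1+\mu^2}.
\end{equation}

For a broadband source $\rho=0$, and $V=\nu_s\nu_i|\gamma|$ is the usual visibility of the central-peak fringes. Equation~(\ref{main}) becomes
\begin{equation}\label{broadband}
S=\zeta\sqrt{4+V^2}.
\end{equation}
Every $V>0$ thus gives a violation when the timing spread is a small enough fraction of $T$. For example, $T=3$~ns and $\langle|v+\delta|\rangle=30$~ps give $\zeta\ge0.98$. Any visibility above 41\% is then sufficient, and the value $V=77\%$ of Ref.~\cite{jha} would give $S\ge2.10$. The calculation also covers time-bin entanglement. For $d$ equal, mutually coherent short pump pulses separated by $T$, one fixes $t_0$ to center them in the slots. Then $\zeta=1$ and $|\gamma|=1-1/d$, so that even two time bins give $S=\sqrt{17}/2\approx2.06$.

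The violation persists when empty trials and lost photons are counted. Let the pump be on for a time $L\gg T$ in each trial, which multiplies $\gamma$ by $1-T/L$, and let the window contain all the emitted light. Let $p$ be the probability of exactly one pair and no dark count. Let $q$ be the probability of several pairs or a dark count, and let each photon be detected independently with probability $\eta$. Sectors of different photon number do not interfere in these measurements. Empty trials contribute 2 to the CHSH sum, and the trials counted by $q$ contribute at least $-4$. When only one photon of a single pair is detected, the mean product is zero, because $t_0\to t_0+T$ reverses one outcome only. Over all trials, therefore,
\begin{equation}\label{all}
S_{\rm all}\ge2+p\,\big[\eta^2S+2(1-\eta)^2-2\big]-6q.
\end{equation}
With a weak pump and negligible dark counts, $q=O(p^2)$. A violation without a fair-sampling assumption then follows whenever $\eta>4/(2+S)$, as in the standard analysis \cite{garg}. For $S=\sqrt5$ the threshold is 94.4\%.

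We next prove that $\sqrt5$ is optimal in the following sense. \textit{Suppose that the two photons are emitted simultaneously, with any pump envelope. Suppose that each station has two arms differing by $T$, fed by a passive splitter that does not depend on the setting. Then $S\le\sqrt5$ for all setting-dependent multiports that recombine the arms without further delay, and for all rules that assign outcomes to ports and time tags.}

Such measurements connect only times that differ by $T$. It therefore suffices to treat states $\sum_jf_j|j,j\rangle$ on a lattice of spacing $T$, with $\sum_j|f_j|^2=1$. Let Alice's splitter have ratio $w:\bar w$, with $\bar w=1-w$. For a given setting, her port amplitudes are $K_k=\sqrt w\,a_k+\sqrt{\bar w}\,b_kD$, where $a$ and $b$ are orthonormal vectors and $\phi$ is absorbed in $b$. Let $\sigma_j$ be the diagonal matrix of the outcomes $\pm1$ assigned to the ports at time $j$. Put $x_j=a^\dagger\sigma_ja$, $y_j=b^\dagger\sigma_jb$ and $z_j=a^\dagger\sigma_jb$. Since $\sigma_j$ is unitary,
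\begin{equation}\label{bessel}
x_j^2+|z_j|^2\le1,\qquad y_j^2+|z_j|^2\le1.
\end{equation}
Her observable is tridiagonal, with
\begin{equation}
A_{jj}=wx_j+\bar wy_{j+1},\qquad A_{j,j-1}=\sqrt{w\bar w}\,z_j.
\end{equation}
Bob's observable $B$ has the same form, with primed parameters. Setting $\kappa=(w\bar ww'\bar w')^{1/4}\le\frac12$, we have
\begin{equation}
E=\sum_j|f_j|^2A_{jj}B_{jj}+2\kappa^2\,\mathrm{Re}\sum_jf_j^*f_{j-1}z_jz_j'.
\end{equation}
Let $\mathcal C[\cdot]$ denote the CHSH combination over the four pairs of settings. The inequality $2\kappa|f_jf_{j-1}|\le\sqrt{ww'}\,|f_j|^2+\sqrt{\bar w\bar w'}\,|f_{j-1}|^2$ gives $S\le\sum_j|f_j|^2W_j$, where
\begin{align}
W_j={}&\mathcal C[A_{jj}B_{jj}]+\kappa\sqrt{ww'}\,\big|\mathcal C[z_jz_j']\big|\nonumber\\
&+\kappa\sqrt{\bar w\bar w'}\,\big|\mathcal C[z_{j+1}z_{j+1}']\big|.
\end{align}

To bound $W_j$, regard $\xi=(A_{jj},\sqrt w\,z_j,\sqrt{\bar w}\,z_{j+1})$ as a vector in $\mathbb R^5$. Because $A_{jj}^2\le wx_j^2+\bar wy_{j+1}^2$, Eq.~(\ref{bessel}) implies $|\xi|\le1$. Define $\xi'$ likewise for Bob. After conjugating its complex entries and multiplying them by setting-independent phases, we obtain
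\begin{equation}
W_j=\mathcal C[\xi\cdot M\xi']\le|M(\xi_0+\xi_1)|+|M(\xi_0-\xi_1)|,
\end{equation}
where $M=\mathrm{diag}(1,\kappa,\kappa,\kappa,\kappa)$ and the subscripts label Alice's settings. The right side is convex, so we may take $\xi_0$ and $\xi_1$ to be unit vectors. Then $\xi_0+\xi_1=2e\cos\chi$ and $\xi_0-\xi_1=2e'\sin\chi$ for some angle $\chi$ and orthonormal vectors $e,e'$. The Cauchy-Schwarz inequality gives
\begin{equation}
W_j\le2\sqrt{|Me|^2+|Me'|^2}\le2\sqrt{1+\kappa^2}\le\sqrt5 .
\end{equation}
This completes the proof. Equation~(\ref{ideal}) attains the bound.

There are two passive ways to go beyond $\sqrt5$. The first leaves the receivers unchanged and places the source in a cavity that is resonant for both photons and has round-trip time $2T$. The photons then leave a whole number of round trips apart, and the amplitude has the form (\ref{state}) with $c_j\propto r^{|j|}$, where $r$ is the amplitude retained per round trip \cite{lu}. The parities stay correlated, because each round trip lasts two slots. Summing the geometric series gives $\rho=2r/(1+r^2)$. With a monochromatic pump and otherwise ideal components, Eq.~(\ref{main}) yields
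\begin{equation}\label{comb}
S=2\sqrt{1+\mu^2},\qquad \mu=1-\frac{(1-r)^2}{2(1+r^2)}.
\end{equation}
This tends to $2\sqrt2$ as $r\to1$. Already $r=0.8$, a finesse of about 14, gives $S=2.81$ and an efficiency threshold of 83.1\%. In the limit, $Z$ and $X$ act as Pauli operators of a time-frequency grid qubit. Such qubits are known \cite{fabre}, as is their processing with passive filters and time-resolving detectors \cite{yamazaki}. Equation~(\ref{comb}) shows that one interferometer per party supplies all four CHSH measurements.

The second way keeps the broadband source and adds delays. Consider lossless receivers whose port amplitudes $K_k$ are setting-dependent polynomials of degree at most $n$ in $D$, with outcomes $s_kZ(t)$ and $s_k=\pm1$. Let $S_n$ be the largest Bell parameter they reach for a monochromatic pump and simultaneous emission. We show that
\begin{equation}\label{rate}
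\frac1{9n}\le2\sqrt2-S_n\le\frac{2\pi}{n+2}.
\end{equation}
Write $D=e^{i\theta}$, and let an overline denote the average over $\theta$. Since $DZ=-ZD$, Alice's observable is $ZF(\theta)$, where
\begin{equation}
F(\theta)=\sum_ks_kK_k(\theta+\pi)^*K_k(\theta).
\end{equation}
From $\sum_k|K_k|^2=1$ we have $|F|\le1$, and clearly $F(\theta+\pi)=F(\theta)^*$. With the phases locked as before, $\langle Z_sZ_iD_s^jD_i^l\rangle=\delta_{jl}$. If Bob's observable is $ZG(\theta)$, then $E=\overline{F(\theta)G(-\theta)}$.

For the right inequality in Eq.~(\ref{rate}), take the Fej\'er-Korovkin probability density
\begin{equation}
N(\theta)\propto\Big|\sum_{l=0}^n\sin\frac{(l+1)\pi}{n+2}\,e^{il\theta}\Big|^2 .
\end{equation}
It is even, and under it $\cos\theta$ has mean $\cos\epsilon$, where $\epsilon=\pi/(n+2)$. Let $m$ be the convolution of $N$ with $\mathrm{sgn}(\sin\theta)$. Then $m$ is an odd function with $|m|\le1$, and it contains only odd harmonics of order at most $n$. By the Fej\'er-Riesz theorem, a nonnegative trigonometric polynomial is the squared modulus of a polynomial in $e^{i\theta}$ of the same degree. Write $1+m=|P-iQ|^2$ in this way, with $P$ containing the even powers and $Q$ the odd powers. Separating even and odd harmonics gives
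\begin{equation}\label{PQ}
|P|^2+|Q|^2=1,\qquad 2\,\mathrm{Im}(P^*Q)=m.
\end{equation}

The Jones vector $J=(P,Q)=\sum_lJ_lD^l$ can be produced by at most $n$ polarizing interferometers and fixed wave plates, as in the synthesis of birefringent filters \cite{harris}. Indeed, the highest harmonic of the first relation in Eq.~(\ref{PQ}) gives $J_0^\dagger J_n=0$. If $\Pi$ projects onto the span of $J_n$, then $J=(1-\Pi+\Pi D)J'$, where $J'$ is a unit Jones vector of degree at most $n-1$. The first factor is one interferometer, and the claim follows by induction.

After this cascade we place the same two half-wave plates as before. Then $K_+=cP+sQ$ and $K_-=-sP+cQ$, and the rule (\ref{rule}) gives $F=\cos\alpha+im\sin\alpha$. Equation~(\ref{main}) therefore holds with $\zeta=1$ and $\mu=\overline{m^2}$. The autocorrelation of the square wave at lag $|x|\le\pi$ is $1-2|x|/\pi$, which is at least $1-2|\sin(x/2)|$. The quantity $\mu$ is the mean of this autocorrelation when $x$ is the difference, modulo $2\pi$, of two independent angles drawn from $N$. Since $\cos x$ then has mean $\cos^2\epsilon$, the Cauchy-Schwarz inequality gives $\mu\ge1-\sqrt2\sin\epsilon$. Hence $S_n\ge\sqrt2(1+\mu)\ge2\sqrt2-2\epsilon$.

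For the left inequality, let $F_0$ and $F_1$ describe any two settings of Alice, and put $h=\mathrm{Im}(F_0^*F_1)$. Since $|G|\le1$, the Bell parameter is at most the average of $|F_0+F_1|+|F_0-F_1|$. The square of this sum is
\begin{align}
&2(|F_0|^2+|F_1|^2)+2\sqrt{(|F_0|^2-|F_1|^2)^2+4h^2}\nonumber\\
&\qquad\le4+4|h|.
\end{align}
Because $h(\theta+\pi)=-h(\theta)$, the function $h$ has two zeros a distance $\pi$ apart. It is a trigonometric polynomial of degree at most $2n$ bounded by 1, so Bernstein's inequality gives $|dh/d\theta|\le2n$. Each zero therefore contributes at least $1/(2n)$ to the integral of $1-|h|$, and $\overline{|h|}\le1-1/(2\pi n)$. Thus $S_n^2\le8-2/(\pi n)$. This implies $2\sqrt2-S_n\ge\sqrt2/(4\pi n)>1/(9n)$ and proves Eq.~(\ref{rate}).

These results are theoretical predictions, and the scheme has costs. The clocks must be synchronized, and the detectors must resolve times, to a small fraction of $T$. Uncorrelated background coincidences reduce the whole correlation, as $\zeta$ does. With one interferometer and a broadband source, the combined factor must exceed $2/\sqrt5\approx89.4\%$, compared with 70.7\% for switched or interlocked interferometers. The cavity source and the cascade both approach the latter figure. The tolerance to low $V$ comes from measuring close to the arrival-time basis, and a switched receiver with a variable output splitter would share it. We have not determined the optimum for one interferometer whose input splitter also depends on the setting.

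For quantum communication, the benefit lies in the simplicity of the receivers. Each party is connected to the source by a single spatial mode, the interferometers are stabilized locally, and the pump need not be divided into time bins. Nothing in a receiver changes on the time scale $T$, and there is no insertion loss from a routing switch. The setting changes once per trial, and for spacelike separation the wave plates can be replaced by the fast polarization rotators already used in Bell tests. Since Eq.~(\ref{chsh}) applies to the complete record, a local strategy such as that of Ref.~\cite{hacking} cannot imitate the violation in Eq.~(\ref{all}).

To conclude, passive beam splitters do not force the postselection loophole on an energy-time Bell test. A geometric phase that mixes the two paths, together with the parity of the time tag, turns the side peaks into useful data. One interferometer per party then reaches $S=\sqrt5$ with a broadband source, which is optimal for fixed input splitters. A cavity source or a passive cascade brings $S$ arbitrarily close to $2\sqrt2$.

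\end{document}
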